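\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nontheorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title[Fluctuations for partial match queries]{Fluctuations for the cost of
partial match queries in random quadtrees and $k$-d trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_n(x)$ be the cost of a query specifying $s$ of the $d$ coordinates in a
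quadtree or a $k$-d tree built on $n$ uniform points. To first order, $C_n(x)$
is $Kn^\beta Z(x)$, where $Z(x)$ is a martingale limit. We study the difference
between the two. When $s=d-1$ and $d\le56$, and in particular in the plane, it
is of order $n^{\beta/2}$ and asymptotically a mixture of Gaussian variables.
When $s\le d-2$, it is larger by a power of $n$. We compute the exact exponent
for quadtrees in every dimension, and for $k$-d trees up to dimension $28$. The
proofs carry a martingale method for records on the Continuum Random Tree over
to search trees.
\end{abstract}

\maketitle

\section*{Introduction}

Quadtrees (\cite{FB}) and $k$-d trees (\cite{Be}) store points of a cube by
cutting it recursively into boxes. A \emph{partial match query} asks for the
stored points having $s$ prescribed coordinates, and its cost is the number of
nodes that must be inspected. Flajolet and Puech (\cite{FP}) for $k$-d trees,
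and Flajolet, Gonnet, Puech and Robson (\cite{FGPR}) for quadtrees, found that
the mean cost of a uniformly chosen query grows like $n^\beta$, for an algebraic
number $\beta$. Chern and Hwang (\cite{CH}) computed the constant for quadtrees
in all dimensions.

Fixed queries were understood much later. In the plane, Curien and Joseph
(\cite{CJ}) obtained the mean. Broutin, Neininger and Sulzbach (\cite{BNS})
showed that the cost divided by $n^\beta$ converges in distribution to a random
function of the query, and Curien (\cite{Cu}) proved almost sure convergence for
each query. In higher dimension, the mean for a fixed query was studied by Duch,
Lau and Mart\'inez (\cite{DLM1,DLM2}). These works leave open the size and the
law of the difference between the cost and its random limit. To our knowledge
neither has been determined, even in the plane.

For the number of records on subtrees of the Continuum Random Tree, the same
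question was answered by Hoscheit (\cite{Ho}), whose method we follow. He
splits the error into two parts. The first is a sum of conditionally centred
terms, whose conditional variance obeys the same law of large numbers as the
count itself, and this produces a Gaussian mixture. The second is a martingale
remainder, which he bounds by adding up the moments of its increments. In his
model the remainder is always negligible. We will see that for search trees
this depends on the dimension of the query.

\subsection*{Random search trees}

Fix $1\le s<d$ and a partition $J_0,\dots,J_{q-1}$ of $\{1,\dots,d\}$ into
nonempty sets. Independent uniform points of $[0,1)^d$ are inserted one by one.
Each node $v$ has a box $Q_v$, its \emph{cell}, and a \emph{type}
$j(v)\in\mathbb Z/q\mathbb Z$. The cell of the root is the whole cube. The first
point to fall in $Q_v$ after its creation is stored at $v$, and cuts $Q_v$ along
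the coordinates in $J_{j(v)}$. The resulting boxes are the cells of the children
of $v$, which have type $j(v)+1$. For $q=1$ this is the quadtree. For $q=d$ it
is the $k$-d tree, with any cyclic order of the coordinates. We write $\P_j$
when the root has type $j$, and $\P=\P_0$.

A query is a point $x\in(0,1)^s$. A node $v$ is \emph{hit} if $Q_v$ meets
$\{x\}\times[0,1)^{d-s}$, and then $x_v\in(0,1)^s$ denotes the relative
position of $x$ in $Q_v$. \emph{Unless stated otherwise, sums and sets of nodes
are restricted to hit nodes}, and $\sum_c$ runs over the hit children of the
node under consideration. Let $n_v$ be the number of points stored in the
subtree of $v$ after $n$ insertions. The cost of the query is
\[ C_n(x)=\sum_v\ind{n_v\ge1}. \]

Let $U_v$ be the relative position in $Q_v$ of the point eventually stored at
$v$. The $U_v$ are independent and uniform. For a child $c$ of $v$, put
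$V_c=|Q_c|/|Q_v|$. Given $n_v\ge1$ and $U_v$, the sizes of all the children are
multinomial with parameters $n_v-1$ and $(V_c)$. Moreover, the rescaled
sequences of points received by the children are independent uniform sequences,
independent of $U_v$ and of these sizes. We use this \emph{branching property}
throughout.

\subsection*{The limit martingale}

Write $\omega(y)=y(1-y)$ for $y\in(0,1)$ and $\omega(x)=\prod_i\omega(x_i)$ for
a query. Set
\[
\lambda_j(z)=\prod_{i\in J_j,\,i\le s}\frac2{z+2}
\prod_{i\in J_j,\,i>s}\frac2{z+1},\qquad
\Lambda(z)=\prod_j\lambda_j(z)=\frac{2^d}{(z+1)^{d-s}(z+2)^s}.
\]
Let $\beta\in(0,1)$ solve $\Lambda(\beta)=1$, and let $h=\omega^{\beta/2}$.
Define $\kappa_0=1$ and $\kappa_j=\lambda_j(\beta)\kappa_{j+1}$.

A cut along a coordinate $i\le s$ multiplies the product of the distances from
$x_i$ to the two faces of its cell by a uniform variable. Hence
\begin{equation}\label{eq:eigen}
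\E_j\sum_cV_c^z\,\omega(x_c)^{z/2}=\lambda_j(z)\,\omega(x)^{z/2},\qquad\Re z\ge0.
\end{equation}
With $m_v=\kappa_{j(v)}|Q_v|^\beta h(x_v)$, the sum $Z_k(x)=\sum_{|v|=k}m_v$
over nodes of depth $k$ is therefore a martingale. In the plane it is the one of
\cite{BNS}. By \eqref{eq:eigen} with $z=2\beta$,
\begin{equation}\label{eq:Zinc}
\E_j\big[(Z_{k+1}(x)-Z_k(x))^2\big]\le C\,\E_j\sum_{|v|=k}m_v^2
\le C\Lambda(2\beta)^{k/q}
\end{equation}
uniformly in $x$. So $Z_k(x)$ converges a.s.\ and in $L^2$ to a limit $Z(x)$.
The same observation on cuts shows that, under $\P_j$, the law of
$Z(x)/(\kappa_jh(x))$ does not depend on $x$. It has mean $1$, and it is not
degenerate because $Z_1(x)$ is not constant.

\subsection*{Separation times}

Let the points arrive at the jump times of a Poisson process $(N_t)$ of rate
$1$. For $X$ in the cube, let $\theta(x,X)$ be the first time at which the
current cell containing $X$ is not hit. A point arriving at $X$ at time $t$
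increases the cost if and only if $X$ has not yet been separated from the query.
Thus $C_{N_t}(x)$ has compensator $\int\min(\theta(x,X),t)\,dX$, just as the
number of records in \cite{Ho} is compensated by an integral of separation
times. Writing $\theta(x)$ for $\theta(x,X)$ with $X$ uniform and independent,
we get
\begin{equation}\label{eq:comp}
\partial_t\,\E_j[C_{N_t}(x)]=\P_j(\theta(x)>t).
\end{equation}

\subsection*{Fluctuations of the cost}

The first-order result is the following. It is stated in \cite{Cu} in Poisson
time, and we will not use it.

\begin{nontheorem}[\cite{BNS,Cu}]
For the planar quadtree there is $K>0$ such that, for every $x$,
$n^{-\beta}C_n(x)\to KZ(x)$ a.s.
\end{nontheorem}

In general we let $K=\lim\E[C_n(x)]/(n^\beta h(x))$. By Proposition
\ref{prop:mean} this limit exists, is positive and does not depend on $x$. Our
object is
\[ R_n(x)=C_n(x)-Kn^\beta Z(x). \]
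Three exponents compete with $\beta/2$. The function
\[ w(z)=\frac{z+2}{2}\Lambda(z)=\frac{2^{d-1}}{(z+1)^{d-s}(z+2)^{s-1}} \]
decreases on $[0,\infty)$, with $w(0)\ge2$ and $w(\beta)=1+\beta/2$. Define
$\alpha\in(0,\beta)$ and $\rho\in[0,\beta)$ by
\[ w(\alpha)=1+\alpha+\alpha/\beta,\qquad w(\rho)=2+\rho/2. \]
Let $\nu$ be the maximum of $0$ and the real parts of the nonreal roots of
$\Lambda=1$. We have $\nu<\beta$, since $|\Lambda(z)|<\Lambda(\Re z)$ for
nonreal $z$ with $\Re z\ge0$. Finally, put
\[ \chi=\max(\beta/2,\alpha,\rho,\nu). \]

\begin{theorem}\label{thm:clt}
Assume that $s=d-1$ and $\nu<\beta/2$; the second condition is automatic if
$d\le56$. There is a constant $\varsigma>0$ such that, for every query $x$,
every real $u$ and every bounded measurable function $\Xi$ of the family of all
the $U_v$,
\[
\lim_{n\to\infty}\E\big[\Xi\,e^{iun^{-\beta/2}R_n(x)}\big]
=\E\big[\Xi\,e^{-u^2\varsigma^2Z(x)/2}\big].
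\]
Moreover, $\E[R_n(x)^2]\sim\varsigma^2h(x)n^\beta$.
\end{theorem}

In particular, $n^{-\beta/2}R_n(x)$ converges in distribution to
$\varsigma\sqrt{Z(x)}\,\mathcal N$, with $\mathcal N$ an independent standard
normal variable. The second theorem covers all $d$ and $s$.

\begin{theorem}\label{thm:exp}
Let $1\le s<d$ and let $x$ be a query.
\begin{itemize}
\item[(i)] If $\chi<\gamma<\beta$, then $n^{-\gamma}R_n(x)$ is bounded in
$L^{\beta/\gamma}$.
\item[(ii)] If $\gamma<\max(\beta/2,\alpha,\rho)$, then $n^{-\gamma}R_n(x)$ is
not tight. For quadtrees, this holds for every $\gamma<\chi$.
\end{itemize}
Thus $\chi$ is the infimum of the $\gamma$ for which $n^{-\gamma}R_n(x)$ is
tight, for all quadtrees and for all $k$-d trees with $d\le28$.
\end{theorem}

The comparisons between exponents are in Lemma \ref{lem:exponents}. It shows
that $\alpha>\beta/2$ exactly when $s\le d-2$, so Theorem \ref{thm:clt} can only
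hold when the query is a line. Here are some rounded values.
\[
\begin{array}{c|cccccc}
(d,s)&(2,1)&(3,2)&(3,1)&(4,2)&(4,1)&(5,1)\\\hline
\beta&0.562&0.395&0.716&0.562&0.790&0.833\\
\chi&0.281&0.197&0.416&0.334&0.535&0.622\\
\text{attained by}&\beta/2&\beta/2&\alpha&\alpha&\alpha&\rho
\end{array}
\]
Two things are not settled here. We do not identify a limit law when
$\chi>\beta/2$. For $k$-d trees with $\nu>\max(\beta/2,\alpha,\rho)$, which
requires $d\ge29$, our upper and lower bounds do not match.

A central limit theorem around a martingale limit was proved for Quicksort by
Neininger (\cite{Ne}). Transitions caused by nonreal roots of a characteristic
equation are known for other functionals of quadtrees (\cite{CFH}), for
fragmentation trees (\cite{JN}) and for general branching processes
(\cite{IKM}). Those results do not apply here, because each cell carries a
continuous parameter $x_v$. The exponents $\alpha$ and $\rho$ come from this
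parameter and are not given by roots of $\Lambda=1$. Informally, $\alpha$
measures the effect of cuts passing unusually close to the query. Of the roughly
$u^{-\beta}$ hit cells of volume about $u$, one has the query at relative
distance $u^\beta$ from a face. For that cell, Proposition \ref{prop:mean}
allows an error $(nu)^\alpha(u^\beta)^{-\alpha/\beta}=n^\alpha$.

Section 1 estimates $\E[R_n(x)]$, including its growth near the boundary.
Section 2 gives the decomposition of $R_n(x)$ and proves Theorem
\ref{thm:exp}(i). Theorem \ref{thm:clt} is proved in Section 3, and Theorem
\ref{thm:exp}(ii) in Section 4. The appendix contains the technical lemmas, none
of which depends on Sections 1 to 4. Constants $c,C>0$ may change from line to
line, and $\sigma$ always stands for $\Re z$.

\section{The error term in the expected cost}

The conditional variance in Section 3 will be a weighted version of the cost, so
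we allow weights from the start. A function on $(0,1)^s$ is \emph{symmetric} if
it is invariant under each map $x_i\mapsto1-x_i$. A \emph{toll} is a bounded
measurable family $\phi_j(n,x)$, symmetric in $x$ and independent of $n$ for
large $n$. Put
\[
C_n^\phi(x)=\sum_v\ind{n_v\ge1}\phi_{j(v)}(n_v,x_v),\qquad
f_j(n,x)=\E_j[C_n^\phi(x)].
\]

\begin{proposition}\label{prop:mean}
For every toll there is a constant $K_\phi$, positive if $\phi=1$, such that
$r_j(n,x)=f_j(n,x)-K_\phi\kappa_jn^\beta h(x)$ has the following property. For
every $\gamma>\max(\alpha,\rho,\nu)$, uniformly in $n$, $j$ and $x$,
\[ |r_j(n,x)|\le Cn^\gamma\omega(x)^{-\alpha/\beta}. \]
\end{proposition}

\subsection{The splitting operator}

A cut along a specified coordinate acts on functions on $(0,1)$ through
$T_z=T_z^++T_z^-$, where
\begin{align*}
T_z^+f(y)&=\int_y^1u^zf(y/u)\,du=y^{z+1}\int_y^1t^{-z-2}f(t)\,dt,\\
T_z^-f(y)&=\int_{1-y}^1u^zf\Big(1-\frac{1-y}u\Big)du
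=(1-y)^{z+1}\int_0^y(1-t)^{-z-2}f(t)\,dt.
\end{align*}
The operator $T_z$ preserves symmetry. For $\sigma>0$, the operators $T_z^\pm$
are bounded on each $L^p$ by Minkowski's inequality, and holomorphic in $z$. We
have
\[
\int T_zf=\frac2{z+2}\int f,\qquad T_z\omega^{z/2}=\frac2{z+2}\,\omega^{z/2}.
\]
For real $a$ and $t\ge0$,
\[
T_t^+\omega^a(y)=(1-y)\,\omega(y)^a\int_0^1(y+(1-y)u)^{t-2a}u^a\,du.
\]
Since $u\le y+(1-y)u\le1$, adding the mirror term gives
\begin{equation}\label{eq:super}
T_t\omega^a\le\frac{\omega^a}{1+\min(a,t-a)}\qquad\text{if }\min(a,t-a)>-1.
\end{equation}

\begin{lemma}\label{lem:gap}
Let $0<\sigma<1$ and $0\le b\le1-\sigma/2$. If $f$ is bounded and symmetric
with $\int f=0$, then for all $k\ge0$
\[ |T_z^kf|\le C(1+|z|)^2(1+\sigma+b)^{-k}\|f\|_\infty\,\omega^{-b}, \]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Assume $\|f\|_\infty=1$, and let $f_1(y)=\int_0^yf$ and $f_2(y)=\int_0^yf_1$.
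Then $f_1$ is antisymmetric, $f_2$ is symmetric, both vanish at $0$ and $1$, and
$|f_2|\le2\omega^2$.

If $\psi$ is Lipschitz and vanishes at $0$ and $1$, the same is true of
$T_{z+1}\psi$, and the first expressions of $T^\pm$ give
$(T_{z+1}\psi)'=T_z\psi'$. Therefore
\[ T_z^kf=(T_{z+1}^kf_1)',\qquad T_{z+1}^kf_1=(T_{z+2}^kf_2)'. \]
The second expressions give, for continuous $\psi$ and $\Re\zeta>0$,
\begin{equation}\label{eq:deriv}
|(T_\zeta\psi)'|\le\big(|\zeta+1|\,T_{\Re\zeta}|\psi|+|\psi|\big)/\omega.
\end{equation}
Apply \eqref{eq:super} with $t=\sigma+2$ and $a=2-b$. The condition on $b$ says
that $\min(a,t-a)=\sigma+b$, so
\[ |T_{z+2}^kf_2|\le2(1+\sigma+b)^{-k}\omega^{2-b}. \]
By \eqref{eq:deriv},
$|T_{z+1}^{k+1}f_1|\le C(1+|z|)(1+\sigma+b)^{-k}\omega^{1-b}$. Also
$T_{\sigma+1}\omega^{1-b}\le\omega^{1-b}$ by \eqref{eq:super}, so a second use
of \eqref{eq:deriv} gives the bound for $T_z^{k+2}f$. The powers $0$ and $1$ are
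covered by $T_\sigma1\le1$.
\end{proof}

Let $T_z^{(i)}$ denote $T_z$ acting on $x_i$. For $\psi$ on $(0,1)^s$, put
\[
\ct_{j,z}\psi(x)=\E_j\sum_cV_c^z\psi(x_c)
=\prod_{i\in J_j,\,i>s}\frac2{z+1}\prod_{i\in J_j,\,i\le s}T_z^{(i)}\,\psi(x).
\]
These operators commute, and their product over $j$ is
$\ca_z=(2/(z+1))^{d-s}\prod_{i\le s}T_z^{(i)}$. Let
$e_z=\omega^{z/2}/\int\omega^{z/2}$. In one variable the denominator is the Beta
function $B(1+z/2,1+z/2)$, so $e_z$ is holomorphic in $z$, and
$\|e_z\|_\infty$ grows at most polynomially in $0<\sigma<1$ by Stirling's
formula.

In each coordinate, split a function into a multiple of $\omega^{z/2}$ and a
part with integral zero, and apply Lemma \ref{lem:gap} to the latter. Since
$(1+\sigma+b)^{-1}\le2/(\sigma+2)$, we obtain for bounded symmetric $\psi$ and
$0\le b\le1-\sigma/2$
\begin{equation}\label{eq:tensor}
\Big|\ca_z^k\psi-\Lambda(z)^ke_z\int\psi\Big|
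\le C(1+|z|)^C\Big(\frac{w(\sigma)}{1+\sigma+b}\Big)^k\|\psi\|_\infty\,\omega^{-b}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:mean}}

Let $\tilde f_j(t,x)=\E[f_j(N_t,x)]$. Decomposing at the root gives
\begin{equation}\label{eq:poisson}
\tilde f_j(t,x)=g_j(t,x)+\E_j\sum_c\tilde f_{j+1}(tV_c,x_c),
\end{equation}
where $g_j(t,x)=\E[\phi_j(N_t+1,x)]-\partial_t\tilde f_j(t,x)$. We have
$g_j(0,x)=0$, so Lemma \ref{lem:smooth} gives
$|(t\partial_t)^lg_j|\le C_l\min(t,1)$ for all $l\ge0$. Hence
\[ G_j(z,x)=\int_0^\infty g_j(t,x)\,t^{-z-1}dt \]
is holomorphic in $0<\sigma<1$, with values in bounded symmetric functions.
Integration by parts shows that it decays faster than any power of $|z|$ in
closed substrips. When $\phi=1$, \eqref{eq:comp} gives
\begin{equation}\label{eq:Gtheta}
g_j(t,x)=\P_j(\theta(x)\le t),\qquad G_j(z,x)=\E_j[\theta(x)^{-z}]/z.
\end{equation}

We may iterate \eqref{eq:poisson} indefinitely, because $|\tilde f_j|\le Ct$ and
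$T_11\le3/4$. The transform $F_j(z,x)=\int_0^\infty\tilde f_j(t,x)t^{-z-1}dt$
is therefore
\begin{equation}\label{eq:series}
F_j(z)=\sum_{k\ge0}\ca_z^k\widehat G_j(z),\qquad
\widehat G_j(z)=\sum_{k=0}^{q-1}\ct_{j,z}\cdots\ct_{j+k-1,z}\,G_{j+k}(z),
\end{equation}
for $\beta<\sigma<1$. Sums and integrals converge absolutely there, since
$\ca_\sigma^k1\le C\Lambda(\sigma)^k$ by \eqref{eq:tensor} with $b=0$.

Fix $b\in[0,1)$ and use \eqref{eq:tensor} with $\min(b,1-\sigma/2)$ in place of
$b$. It shows that
\[ F_j(z)-\frac{e_z\int\widehat G_j(z)}{1-\Lambda(z)} \]
extends holomorphically, for the norm $\sup\omega^b|\cdot|$, to the strip
\begin{equation}\label{eq:strip}
0<\sigma<1,\qquad w(\sigma)<\min(1+\sigma+b,\ 2+\sigma/2),
\end{equation}
with rapid decay in closed substrips. The root $\beta$ of $\Lambda=1$ is simple,
and $\int\widehat G_j(\beta)=\kappa_j\sum_l\kappa_l^{-1}\int G_l(\beta)$. So the
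residue of $F_j$ at $\beta$ is $K_\phi\kappa_jh$, where
\[
K_\phi=\frac{\sum_l\kappa_l^{-1}\int G_l(\beta)}{|\Lambda'(\beta)|\int h}.
\]
This is positive for $\phi=1$, by \eqref{eq:Gtheta}.

For $b=\alpha/\beta$, the strip \eqref{eq:strip} is $\max(\alpha,\rho)<\sigma<1$.
We may assume $\gamma<\beta$. In the inversion formula
$\tilde f_j(t)=(2\pi i)^{-1}\int F_j(z)t^zdz$, move the line of integration to
$\sigma=\gamma$. As $\gamma>\nu$, only the pole at $\beta$ is crossed, and
\[
|\tilde f_j(t,x)-K_\phi\kappa_jt^\beta h(x)|\le Ct^\gamma\omega(x)^{-\alpha/\beta}.
\]
Finally, $f_j(n,x)=\tilde f_j(n,x)+O(1)$ by Lemma \ref{lem:smooth}, and
$r_j(0,x)=0$. \qed

\section{Rate of convergence towards the martingale limit}

From now on the query $x$ is fixed, and constants may depend on it. In this
section $\phi$ is any toll and $R_n=C_n^\phi(x)-K_\phi n^\beta Z(x)$.

\begin{proposition}\label{prop:upper}
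If $1<p\le2$ and $p\max(\alpha,\rho,\nu)<\beta$, then $\E|R_n|^p\le Cn^\beta$.
\end{proposition}

Taking $\phi=1$ and $p=\beta/\gamma$ gives Theorem \ref{thm:exp}(i). Since some
$p>1$ is always allowed, we also get $n^{-\beta}C_n^\phi(x)\to K_\phi Z(x)$ in
$L^1$ for every toll.

\subsection{Subtree decomposition}

A superscript $v$ means that a quantity is computed in the subtree of $v$, with
size $n_v$ and query $x_v$. Thus $Z^v=\sum_cV_c^\beta Z^c$. Write
$r_v=r_{j(v)}(n_v,x_v)$, $h_v=\kappa_{j(v)}h(x_v)$ and $\bar R^v=R^v-r_v$. Note
that $\bar R^v=0$ if $n_v=0$. If $n_v\ge1$, put
$\epsilon_c=n_c^\beta-(n_vV_c)^\beta$ for each child $c$. Then
\begin{equation}\label{eq:step}
\bar R^v-\sum_c\bar R^c=\Delta_v+D_v,
\end{equation}
where
\[
\Delta_v=\phi_{j(v)}(n_v,x_v)-r_v+\sum_c(r_c+K_\phi\epsilon_ch_c),\qquad
D_v=K_\phi\sum_c\epsilon_c(Z^c-h_c).
\]

Let $\ch_k$ be generated by the $U_v$ and the sizes of the children of $v$, for
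all nodes $v$ of depth less than $k$. Then $\Delta_v$ is
$\ch_{|v|+1}$-measurable. It is centred given $\ch_{|v|}$, because the other
terms of \eqref{eq:step} are. With $t=n_vV_c$, the conditional second moment of
$n_c-t$ given $n_v$ and $U_v$ is at most $2t$. For $t\ge1$ we use
$|\epsilon_c|\le|n_c-t|\,t^{\beta-1}$, and for $t<1$ we use
$|\epsilon_c|\le1+n_c$. This gives
\begin{equation}\label{eq:eps}
\E\Big[\sum_c\epsilon_c^2\,\Big|\,\ch_{|v|}\Big]\le C(1+n_v^{2\beta-1}).
\end{equation}

For $0\le M<n$, let $L_M$ be the set of hit nodes of size at most $M$ whose
parent has size greater than $M$. Let $\cg_M$ be generated by the set of all
nodes of size greater than $M$, hit or not, together with their $U_v$ and the
sizes of their children. Given $\cg_M$, the subtrees rooted in $L_M$ are
independent copies of the model. Summing \eqref{eq:step} gives our version of
the decomposition of \cite{Ho}:
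\begin{equation}\label{eq:decomp}
R_n=\sum_{v\in L_M}\bar R^v+\Big(r_0(n,x)+\sum_{n_v>M}(\Delta_v+D_v)\Big).
\end{equation}
We record two facts. There is $c_0>0$ such that, for all $0\le M<n$,
\begin{equation}\label{eq:line}
\E[\#L_M]\le C\Big(\frac n{M+1}\Big)^\beta,\qquad
\P\Big(\sum_{v\in L_M}m_v\ge\frac{h(x)}2\Big)\ge c_0.
\end{equation}
The first follows from $\#L_M\le2^d\sum_{n_v>M}(n_v/(M+1))^{\beta/2}$ and Lemma
\ref{lem:green}. The second is the Paley--Zygmund inequality for
$\sum_{L_M}m_v=\E[Z(x)|\cg_M]$.

\subsection{Moments of the remainder}

Call a random set $A$ of hit nodes \emph{predictable} if
$\{v\in A\}\in\ch_{|v|}$ for every $v$.

\begin{lemma}\label{lem:rem}
Let $p$ be as in Proposition \ref{prop:upper}. There are $C,\delta>0$ such that,
for all $n,M\ge0$ and every predictable set $A\subset\{v:n_v>M\}$,
\[
\E\Big|\sum_{v\in A}\Delta_v\Big|^p+\E\Big|\sum_{v\in A}D_v\Big|^2
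\le C(M+1)^{-\delta}n^\beta.
\]
\end{lemma}

\begin{proof}
Choose $\gamma>\max(\alpha,\rho,\nu)$ with $p\gamma<\beta$, and
$\delta\in(0,\beta)$ with $\beta-\delta\ge\max(p\gamma,2\beta-1)$. Put
$b=p\alpha/\beta<1$. Proposition \ref{prop:mean}, \eqref{eq:eps} and the case
$T_0\omega^{-b}\le\omega^{-b}/(1-b)$ of \eqref{eq:super} give
\[ \E\big[|\Delta_v|^p\,\big|\,\ch_{|v|}\big]\le Cn_v^{\beta-\delta}\omega(x_v)^{-b}. \]
In breadth-first order the variables $\ind{v\in A}\Delta_v$ are martingale
differences. For martingale differences and $1\le p\le2$ one has
$\E|\sum X_i|^p\le2\sum\E|X_i|^p$ (\cite{vBE}). Lemma \ref{lem:green} now bounds
the first term.

The $D_v$ are not orthogonal, so we expand them. Write $D_v=\sum_{k\ge0}D_{v,k}$,
with $D_{v,k}=K_\phi\sum_c\epsilon_c(Z^c_{k+1}-Z^c_k)$. The variable $D_{v,k}$
is $\ch_{|v|+k+2}$-measurable. Given $\ch_{|v|+k+1}$, it is centred and
independent of the $D_{v',k}$ for the other nodes $v'$ of the same depth. For
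fixed $k$, the variables $\ind{v\in A}D_{v,k}$ are thus orthogonal. By
\eqref{eq:Zinc}, \eqref{eq:eps} and Lemma \ref{lem:green},
\[
\E\Big|\sum_{v\in A}D_{v,k}\Big|^2\le C\Lambda(2\beta)^{k/q}\,
\E\sum_{n_v>M}n_v^{\beta-\delta}\le C\Lambda(2\beta)^{k/q}(M+1)^{-\delta}n^\beta.
\]
Since $\Lambda(2\beta)<1$, the $L^2$ norms can be summed over $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Take $M=0$ in \eqref{eq:decomp}. The sum over $L_0$ vanishes,
$r_0(n,x)=o(n^{\beta/p})$ by Proposition \ref{prop:mean}, and Lemma
\ref{lem:rem} bounds the rest.
\end{proof}

\section{Proof of the central limit theorem}

We return to $R_n=C_n(x)-Kn^\beta Z(x)$, and write
$S_{n,M}=\sum_{v\in L_M}\bar R^v$.

\subsection{Convergence of the conditional variance}

\begin{proposition}\label{prop:var}
For each $M$ there is $\varsigma_M\ge0$, not depending on $x$, such that
$n^{-\beta}\E[S_{n,M}^2|\cg_M]\to\varsigma_M^2Z(x)$ in $L^1$.
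\end{proposition}

\begin{proof}
Let $\upsilon_j(k,y)$ be the variance of $R_k(y)$ under $\P_j$. It is symmetric
in $y$, bounded for $k\le M$, and zero for $k=0$. Define a toll by
\[
\phi_j(k,y)=\ind{k\le M}\Big(\upsilon_j(k,y)-\E_j\sum_c\upsilon_{j+1}(n_c,y_c)\Big),
\]
where the expectation is for a tree of size $k$ with query $y$. By induction,
$\E_j[C_k^\phi(y)]=\upsilon_j(k,y)$ for $k\le M$. Hence
\[
\E[S_{n,M}^2|\cg_M]=\sum_{v\in L_M}\upsilon_{j(v)}(n_v,x_v)=\E[C_n^\phi(x)|\cg_M].
\]
Given $\cg_M$, the variable $C_n^\phi(x)$ is a sum of $\#L_M$ independent terms,
bounded by a constant depending on $M$. By \eqref{eq:line}, it differs from its
conditional mean by $O(n^{\beta/2})$ in $L^2$. Proposition \ref{prop:upper} then
gives the result, with $\varsigma_M^2=K_\phi$.
\end{proof}

\subsection{Nondegeneracy}

The next bound holds for all $d$ and $s$.

\begin{proposition}\label{prop:floor}
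There is $c>0$ such that $\P(|R_n|\ge cn^{\beta/2})\ge c$ for all $n\ge1$.
\end{proposition}

\begin{proof}
The cost is $\cg_0$-measurable, and $Z(x)=\sum_{v\in L_0}m_vW_v$. Given $\cg_0$,
the $W_v$ are independent, and each has one of $q$ nondegenerate
square-integrable laws. Let $W_v'$ be conditionally independent copies, and put
$X=\sum m_v(W_v-W_v')$ and $\Sigma^2=\sum m_v^2$. Then
$\E[X^2|\cg_0]\le C\Sigma^2$, while $\E[|X|\,|\cg_0]\ge c\Sigma$ by the
inequalities of Khintchine and Jensen. The Paley--Zygmund inequality gives
$\P(|X|\ge c\Sigma\,|\cg_0)\ge c$.

Now $\Sigma^2\ge(\sum m_v)^2/\#L_0$. By \eqref{eq:line} and Markov's inequality,
this is at least $cn^{-\beta}$ with probability at least $c_0/2$. It remains to
note that $Kn^\beta X$ is the difference of two variables distributed as $R_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Lemma \ref{lem:exponents} we have $\max(\alpha,\rho,\nu)<\beta/2$, so Lemma
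\ref{lem:rem} applies with $p=2$. With \eqref{eq:decomp} and Proposition
\ref{prop:mean}, it gives
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}n^{-\beta}\E[(R_n-S_{n,M})^2]\le C(M+1)^{-\delta}.
\end{equation}
By Proposition \ref{prop:var}, $n^{-\beta}\E[S_{n,M}^2]\to\varsigma_M^2h(x)$. So
$(\varsigma_M)$ is a Cauchy sequence, and its limit $\varsigma$ satisfies
$n^{-\beta}\E[R_n^2]\to\varsigma^2h(x)$. Proposition \ref{prop:floor} shows that
$\varsigma>0$.

Fix $M$. Given $\cg_M$, the terms of $S_{n,M}$ are independent and centred, and
$|\bar R^v|\le C_M(1+Z^v/h_v)$, where $Z^v/h_v$ has one of $q$ fixed
square-integrable laws. Therefore, for $\epsilon>0$,
\[
n^{-\beta}\sum_{v\in L_M}\E\big[(\bar R^v)^2\ind{|\bar R^v|>\epsilon n^{\beta/2}}
\,\big|\,\cg_M\big]\le o(1)\,n^{-\beta}\#L_M,
\]
which tends to $0$ in $L^1$ by \eqref{eq:line}. Lindeberg's theorem and
Proposition \ref{prop:var} give
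\[
\E\big[e^{iun^{-\beta/2}S_{n,M}}\,\big|\,\cg_M\big]\to
e^{-u^2\varsigma_M^2Z(x)/2}\quad\text{in probability}.
\]
Suppose that $\Xi$ depends on finitely many $U_v$. The event that these nodes
all have size greater than $M$ has probability tending to $1$, and the product
of $\Xi$ with its indicator is $\cg_M$-measurable. This proves the stated
convergence with $S_{n,M}$ and $\varsigma_M$ in place of $R_n$ and $\varsigma$.
A general $\Xi$ is approximated in $L^1$. Finally, let $M\to\infty$ and use
\eqref{eq:approx}.
\end{proof}

\section{Lower bounds on the fluctuations}

Here $\phi=1$. We show that tightness at a single query forces the transform
$F_j$ to extend to a strip, and then that it cannot extend too far. A bar over
$F_j$ or $G_j$ denotes the function of $y=x_1$ obtained by integrating out
$x_2,\dots,x_s$.

Fix the type $j$ such that $1\in J_j$. Write $\bar F=\bar F_{j+1}$, and let
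$\bar G$ be obtained in the same way from $\widehat G_{j+1}$. By
\eqref{eq:series},
\begin{equation}\label{eq:Fbar}
\bar F(z)=\bar G(z)+w(z)\,T_z\bar F(z),\qquad\beta<\sigma<1.
\end{equation}

\begin{proposition}\label{prop:ext}
Suppose that $n^{-\gamma}R_n(x)$ is tight, with $\beta/2\le\gamma<\beta$, and
let $1\le p<\beta/\gamma$. Then $\bar F$ extends to a holomorphic function on
$\Omega=\{\gamma<\sigma<1\}\setminus\{\beta\}$ with values in $L^p(0,1)$.
\end{proposition}

\subsection{From tightness to moments}

A large tree contains many independent small subtrees. If one of them were too
likely to have a large error, the error of the whole tree would not be tight.
The next lemma makes this quantitative.

\begin{lemma}\label{lem:moments}
Under the assumptions of Proposition \ref{prop:ext}, put
$\mu_k=\int\E_j|R_k(y)-r_j(k,y)|^p\,dy$, the integral being over $(0,1)^s$. Then
$\sum_{k\le M}\mu_k\le CM^{1+p\gamma}$ for all $M\ge1$.
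\end{lemma}

\begin{proof}
\emph{Counting subtrees.} Let $n>M$. Call $v\in L_M$ \emph{good} if
$n_v>\eta M$ and $\omega(x_v)>\eta$. Telescoping gives
\[
\sum_{v\in L_M}n_v^\beta Z^v-n^\beta Z(x)=\sum_{n_v>M}\sum_c\epsilon_cZ^c.
\]
By \eqref{eq:eps} and Lemma \ref{lem:green}, the right side has $L^1$ norm at
most $CM^{-\delta}n^\beta$ for some $\delta>0$. Conditioning on $\cg_M$, the
same bound holds for $\sum_{L_M}n_v^\beta h_v-n^\beta\sum_{L_M}m_v$. By
\eqref{eq:line}, the nodes that are not good contribute at most
$C\eta^{\beta/2}n^\beta$ in expectation to $\sum_{L_M}n_v^\beta h_v$. Each good
node contributes at most $CM^\beta$. Using \eqref{eq:line} and Markov's
inequality, we can fix $\eta$ small and $M_0$ large so that
\begin{equation}\label{eq:good}
\P\big(\text{there are at least }c(n/M)^\beta\text{ good nodes}\big)\ge c_0/2,
\qquad n>M\ge M_0.
\end{equation}

\emph{Symmetrization.} Replace each $v\in L_M$ by its hit descendants $l$
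generations below, where $l\in[q,2q)$ is chosen so that they have type $j$. Call
the resulting set $L$. Let $\cg$ be generated by $\cg_M$ and the cuts and sizes
revealed in these generations. The set $A$ of strict ancestors of $L$ with
positive size is predictable, and \eqref{eq:step} gives
\[
R_n-\sum_{v\in A}D_v=Y+\sum_{u\in L}\bar R^u
\]
with $Y$ measurable for $\cg$. By tightness, Lemma \ref{lem:rem} and
$\gamma\ge\beta/2$, there is a constant $C_1$ such that the left side exceeds
$C_1n^\gamma$ in absolute value with probability at most $c_0/16$, for all
$n>M$.

Let $\pi(k,y)$ be the $\P_j$-probability that two independent copies of $R_k(y)$
differ by more than $2C_1n^\gamma$, and let $\Pi=\sum_{u\in L}\pi(n_u,x_u)$.
Given $\cg$, subtract an independent copy from each $\bar R^u$. For independent
symmetric variables, L\'evy's inequality states that
$\P(\max|X_i|>t)\le2\P(|\sum X_i|>t)$ (\cite[Proposition 2.3]{LT}). It yields
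\[
\E[1-e^{-\Pi}]\le\E\Big[1-\prod_{u\in L}(1-\pi(n_u,x_u))\Big]\le c_0/4.
\]

\emph{Comparison.} Below each good node, select one $u\in L$ by always taking
the lower side in the unspecified coordinates. Enlarging $M_0$ if necessary,
Lemma \ref{lem:thin}(ii) gives a constant $c_1>0$ such that
\[
\E[\pi(n_u,x_u)|\cg_M]\ge c_1\bar\pi,\qquad
\bar\pi=\frac1M\sum_{k\le c_1M}\int\pi(k,y)\,dy.
\]
The selected terms are independent given $\cg_M$, and $e^{-t}\le1-t/2$ on
$[0,1]$. With \eqref{eq:good}, this gives
\[ \E[1-e^{-\Pi}]\ge\frac{c_0}2\big(1-e^{-c(n/M)^\beta\bar\pi}\big). \]
Hence $\bar\pi\le C(M/n)^\beta$ for every $n>M\ge M_0$.

As $n$ varies, this says that the probability that two copies of $R_k(y)$ differ
by more than $tM^\gamma$, averaged over $k\le c_1M$ and over $y$, is at most
$Ct^{-\beta/\gamma}$ for all $t\ge1$. Since $p<\beta/\gamma$, the averaged $p$th
moment of this difference is $O(M^{p\gamma})$. Jensen's inequality concludes.
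\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Let $U$ be the first coordinate of the point at the root. For a query
$(y,x_2,\dots,x_s)$, define
\[
H(t;y,u)=\int\E_j\Big[\sum_c\tilde f_{j+1}(tV_c,x_c)\,\Big|\,U=u\Big]dx_2\cdots dx_s,
\]
and let $H^\circ=H-\int_0^1H\,du$. By Lemma \ref{lem:smooth}, the conditional
mean of $R_n$ given the point at the root is
$\sum_c\tilde f_{j+1}(tV_c,x_c)-Kt^\beta Z_1+O(1)$, uniformly for
$t\in[n,n+1]$. By Jensen's inequality, there is thus a bounded function
$H_0(y,u)$ such that
\[
\|H^\circ(t)-t^\beta H_0\|_{L^p(dy\,du)}\le\mu_n^{1/p}+C,\qquad1\le n\le t\le n+1.
\]
Lemma \ref{lem:moments} implies that $\sum_nn^{-\sigma-1}\mu_n^{1/p}<\infty$ for
$\sigma>\gamma$. Also $H^\circ(t)=O(t)$. So
$\int_0^\infty H^\circ(t)t^{-z-1}dt$ extends holomorphically to $\Omega$, with
values in $L^p(dy\,du)$.

Let $\ell$ be the length of the side of the cut $u$ containing $y$, and $y'$ the
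relative position of $y$ in it. Then $\ell=y/y'$ if $y'>y$, and
$\ell=(1-y)/(1-y')$ if $y'<y$. For $\beta<\sigma<1$, the transform above equals
\[
\frac{z+2}2\lambda_j(z)\big(\ell^z\bar F(z,y')-T_z\bar F(z,y)\big).
\]
Restrict $y$ to $I=[3/5,2/3]$. Then $\ell\ge1/3$, and $y'$ has density at least
$1/3$ on $(0,1)$ when $u$ is uniform. Therefore
\[ E(z;y,y')=\bar F(z,y')-\ell^{-z}\,T_z\bar F(z,y) \]
extends to $\Omega$ with values in $L^p(I\times(0,1))$. For $y'>2/3$, the
symmetry of $\bar F$ gives
\[
E(z;y,y')-E(z;y,1-y')=(y')^z\big((1-y)^{-z}-y^{-z}\big)\,T_z\bar F(z,y).
\]
The factor in front of $T_z\bar F$ is bounded away from zero, locally uniformly
in $z$, because $|(1-y)^{-z}|\ge(3/2)^\sigma|y^{-z}|$ on $I$. So $T_z\bar F(z)$
extends with values in $L^p(I)$. Then $\bar F=E+\ell^{-z}T_z\bar F$ extends as
well, as we see by averaging over $y\in I$.
\end{proof}

\subsection{Three obstructions}

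\begin{proof}[Proof of Theorem \ref{thm:exp}(ii)]
Suppose that $n^{-\gamma}R_n(x)$ is tight, with $\gamma<\beta$. Proposition
\ref{prop:floor} gives $\gamma\ge\beta/2$. So Proposition \ref{prop:ext}
applies, and \eqref{eq:Fbar} holds on $\Omega$ by analytic continuation. We show
that $\gamma\ge\alpha$, that $\gamma\ge\rho$, and that $\gamma\ge\nu$ for
quadtrees.

\smallskip
\emph{The exponent $\alpha$.} Suppose that $\gamma<\alpha$. The function
$a=a(z)=z+1-w(z)$ is increasing on $[0,\beta]$. There $a(z)<z$, and
$a(\alpha)=-\alpha/\beta$, $a(\beta)=\beta/2$. As $a(\gamma)<-\gamma/\beta$, we
can choose $p\in(1,\beta/\gamma)$ such that $a(z)<-1/p$ for real $z$ slightly
larger than $\gamma$. For these $z$, the function $y^{-a-1}$ belongs to the dual
of $L^p$, and Fubini's theorem gives
\[
\int_0^1y^{-a-1}T_z^+f(y)\,dy=\frac1{z+1-a}\int_0^1y^{-a-1}f(y)\,dy,\qquad f\in L^p.
\]
Since $z+1-a=w(z)$, two terms cancel when \eqref{eq:Fbar} is integrated against
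$y^{-a-1}$. What remains is $\Psi(z)=0$, where
\begin{multline*}
\Psi(z)=\int_0^1y^{-a-1}\big(\bar G(z,y)-\bar G(z,0+)\big)dy-\frac{\bar G(z,0+)}a\\
+w(z)\int_0^1y^{-a-1}T_z^-\bar F(z,y)\,dy.
\end{multline*}
We claim that $\Psi$ is meromorphic on a complex neighbourhood of
$(\gamma,\beta]$ and has a pole at $\beta$. This contradicts its vanishing on an
interval.

Two queries that differ only by $\epsilon$ in the first coordinate hit the same
cells until a point falls between them. By \eqref{eq:Gtheta}, their values of
$g_l(t,\cdot)$ differ by at most $\min(1,t\epsilon)$. So each $\bar G_l(z)$ is
H\"older continuous with exponent $\sigma$. The property
$f(y)=f(0+)+O(y^\sigma)$ passes from a bounded function $f$ to $T_zf$, because
$\int_y^1u^\sigma(y/u)^\sigma du\le y^\sigma$. Now $\bar G$ is a linear
combination of the $\bar G_l$ and $T_z\bar G_l$ with holomorphic coefficients.
Hence $\bar G(z,y)=\bar G(z,0+)+O(y^\sigma)$, locally uniformly in $z$. As
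$a(z)<z$, the first two terms of $\Psi$ are meromorphic near $(\gamma,\beta]$
and regular at $\beta$.

For the third term, note that $|T_z^-f(y)|\le2\int_0^y|f|$ for $y\le1/2$. This
makes it holomorphic near the real points where $a<0$. The real points where
$a>-1/4$ lie in the strip \eqref{eq:strip} with $b=1/4$. Near them $\bar F$ is
meromorphic for the norm $\sup\omega^{1/4}|\cdot|$, and this continuation agrees
with that of Proposition \ref{prop:ext} by uniqueness in $L^1$. Thus
$T_z^-\bar F=O(y^{3/4})$, and the third term is meromorphic there because
$a\le\beta/2<3/4$. Its residue at $\beta$ is a positive multiple of
$\int y^{-\beta/2-1}T_\beta^-\omega^{\beta/2}(y)\,dy>0$. This proves the claim.

\smallskip
\emph{The exponent $\rho$.} Let $P_z(y)=\omega(y)-(z+2)/(4(z+3))$. The adjoint
of $T_z$ maps $\psi$ to $\int_0^1u^{z+1}[\psi(uy)+\psi(1-u+uy)]\,du$. It maps
$1$ to $2/(z+2)$, and $\omega$ to $2\omega/(z+4)+1/((z+3)(z+4))$. So it maps
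$P_z$ to $2P_z/(z+4)$, and \eqref{eq:Fbar} gives
\[
\Big(1-\frac{2w(z)}{z+4}\Big)\int P_z\bar F(z)=\int P_z\bar G(z),\qquad z\in\Omega.
\]
If $\gamma<\rho$, the left side vanishes at $z=\rho$. The right side is then a
combination of the numbers $\int P_\rho\bar G_l(\rho)$ with positive
coefficients. But $P_\rho=\omega-\frac16-\rho/(12(\rho+3))$, so each of these
numbers is negative by \eqref{eq:Gtheta} and Lemma \ref{lem:sign}. Hence
$\gamma\ge\rho$.

\smallskip
\emph{The exponent $\nu$.} Let $q=1$. Integrating \eqref{eq:Fbar} gives
$(1-\Lambda(z))\int\bar F(z)=\int G_0(z)$ on $\Omega$. It is enough to show that
$\int G_0$ has no zero in $0<\sigma<1$. We use a product formula of the kind
found in \cite{CH}. Write $\int\tilde f_0(t,x)\,dx=\sum_{k\ge1}a_kt^k/k!$. By
\eqref{eq:poisson}, $a_1=1$ and $a_{k+1}=-(1-\Lambda(k))a_k$. Therefore
\[
\int g_0(t,x)\,dx=-\sum_{k\ge1}\Phi(k)\frac{(-t)^k}{k!},\qquad
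\Phi(z)=\prod_{l\ge1}\frac{1-\Lambda(l)}{1-\Lambda(l+z)}.
\]
For $\sigma\ge0$ we have $|\Lambda(l+z)|\le\Lambda(l)<1$, and
$\sum_l\Lambda(l)<\infty$. So $\Phi$ is holomorphic, bounded and without zeros
there. Moving the line of integration to the right shows that the series is the
inverse transform of $-\Gamma(-z)\Phi(z)$ along any vertical line in
$0<\sigma<1$. Thus $\int G_0(z)=-\Gamma(-z)\Phi(z)\ne0$.

The last sentence of Theorem \ref{thm:exp} now follows from Lemma
\ref{lem:exponents}(iii).
\end{proof}

\section*{Technical appendix}

We begin with the comparisons between exponents.

\begin{lemma}\label{lem:exponents}
{\rm(i)} If $s=d-1$, then $\rho=0$ and $\alpha<\beta/2$. If moreover $d\le56$,
then $\nu<\beta/2$. {\rm(ii)} If $s\le d-2$, then $\alpha>\beta/2$.
{\rm(iii)} If $d\le28$, then $\nu<\alpha$.
\end{lemma}

\begin{proof}
Let $y$ run through $\beta$, taken $d-s$ times, and $\beta/2$, taken $s$ times.
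Since $\Lambda(\beta)=1$, we have $\prod(1+y)=2^{d-s}$ and
$\Lambda(\beta/2)=\prod(1+y)/(1+y/2)$. On $[0,1]$,
$(1+y)^{1/2}\le1+y/2\le(1+y)^{\log_2(3/2)}$. Hence
\[ (4/3)^{d-s}\le\Lambda(\beta/2)\le2^{(d-s)/2}. \]
The sign of $\alpha-\beta/2$ is that of
$(1+\beta/4)\Lambda(\beta/2)-(3+\beta)/2$. This is negative if
$\Lambda(\beta/2)\le\sqrt2$ and positive if $\Lambda(\beta/2)\ge16/9$. If
$s=d-1$, then $w(0)=2$, so $\rho=0$.

Let $\Lambda(z)=1$, with $\sigma\ge0$ and $\operatorname{Im}z>0$. The arguments
$t_1,\dots,t_d\in(0,\pi/2)$ of the linear factors add up to at least $2\pi$. As
$\cos t\le e^{-t^2/2}$, we get
$1=\Lambda(\sigma)\prod\cos t_i\le\Lambda(\sigma)e^{-2\pi^2/d}$. This forces
$\Lambda(\sigma)>\sqrt2$ if $d\le56$, and $\Lambda(\sigma)>2$ if $d\le28$. The
first inequality completes (i). The second gives (iii), because
$\Lambda(\alpha)=2(1+\alpha+\alpha/\beta)/(2+\alpha)<2$.
\end{proof}

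The next lemma concerns the mean $f_j$ associated with a toll, and its Poisson
version $\tilde f_j$.

\begin{lemma}\label{lem:smooth}
For each $l\ge1$, $|\partial_t^l\tilde f_j(t,x)|\le C_l(1+t)^{1-l}$. If $N$ is a
nonnegative integer variable with mean $t$ and variance at most $t$, then
$|\E[f_j(N,x)]-\tilde f_j(t,x)|\le C$. The constants do not depend on $x$, $t$
or $N$.
\end{lemma}

\begin{proof}
Let $\nabla$ be the forward difference in $n$. We have
\[ f_j(n+1,x)=\phi_j(n+1,x)+\E_j\sum_cf_{j+1}(\Bin(n,V_c),x_c) \]
and $\nabla\E[\psi(\Bin(n,V))]=V\,\E[\nabla\psi(\Bin(n,V))]$. So, for large $n$,
\[ \nabla^lf_j(n+1,x)=\E_j\sum_cV_c^l\,\nabla^lf_{j+1}(\Bin(n,V_c),x_c). \]
Put $[n]=(n+1)\cdots(n+l-1)$ and $u_j(n)=[n]\sup_x|\nabla^lf_j(n,x)|$. The
binomial formula gives $V^{l-1}\E(1/[\Bin(n,V)])\le1/[n]$. Hence, for large $n$,
\[
u_j(n+1)\le\frac{n+l}{n+1}\,\vartheta_j\max_{k\le n}u_{j+1}(k),\qquad
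\vartheta_j=\sup_x\E_j\sum_cV_c.
\]
Here $\vartheta_j\le1$. Also $\prod_j\vartheta_j\le3/4$, since the side of a
uniform cut containing $y$ has mean length $1/2+\omega(y)$. Going once round the
types shows that the $u_j$ are bounded. The first claim follows from
$\partial_t^l\tilde f_j=\E[\nabla^lf_j(N_t)]$ and
$\E(1/[N_t])\le\min(1,t^{1-l})$.

The second claim is trivial for $t=0$. Otherwise, let $n=\lceil t\rceil$.
Summing the bound $|\nabla^2f_j(k)|\le C/(k+1)$ twice gives
\[ |f_j(k)-f_j(n)-(k-n)\nabla f_j(n)|\le C(k-n)^2/n,\qquad k\ge0. \]
As $\nabla f_j$ is bounded, $\E[f_j(N)]=f_j(n)+O(1)$. The same holds for $N_t$.
\end{proof}

We next show that the size and the position of a node spread out after one
period.

\begin{lemma}\label{lem:thin}
Start from a root of any type, with size $n$ and query $x$. Follow hit nodes for
$l\in[q,2q)$ generations, the sides taken in the unspecified coordinates being
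prescribed in advance. Let $u$ be the node reached.
\begin{itemize}
\item[(i)] If $l=q$, then $\P(n_u=k,\ x_u\in dy)\le dy/(k\,\omega(x))$ for
$k\ge1$.
\item[(ii)] For $\eta\in(0,1/4)$ there are $c,n_0>0$ such that
$\P(n_u=k,\ x_u\in dy)\ge c\,dy/n$ whenever $\omega(x)\ge\eta$, $n\ge n_0$ and
$k\le cn$.
\end{itemize}
\end{lemma}

\begin{proof}
A cut along a specified coordinate in position $t$ keeps a proportion at least
$\min(t,1-t)$ of the side. The new position has density $t/y^2$ for $y>t$ and
$(1-t)/(1-y)^2$ for $y<t$, which lies between $\omega(t)$ and $1/\omega(t)$. For
an unspecified coordinate, the proportion kept is uniform and independent of all
other cuts.

The size $n_u$ is obtained from $n$ by a bounded number of operations
$m\mapsto(m-1)_+$ and $m\mapsto\Bin(m,\ell)$, with one thinning for each
proportion $\ell$. Condition on all the cuts except one unspecified cut. This
determines $x_u$, and the remaining thinning sends $m$ to a uniform element of
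$\{0,\dots,m\}$.

(i) After the uniform thinning, each $k\ge1$ has probability at most $1/k$. The
later operations preserve this bound, since
$\sum_{m\ge k}m^{-1}\P(\Bin(m,\ell)=k)=1/k$. Each specified coordinate is cut
exactly once, so $x_u$ has density at most $1/\omega(x)$.

(ii) Each specified coordinate is cut once or twice. Restrict to the event that
the intermediate positions lie in $[\eta,1-\eta]$ and that the unspecified
proportions on which we conditioned exceed $1/2$. On this event $x_u$ has a
density bounded below, and all the conditioned proportions are at least $\eta$.
By Chebyshev's inequality, the size before the uniform thinning is at least $cn$
with probability at least $1/2$. After that thinning, every $k\le cn$ has
probability at least $c/n$. The later operations preserve this with a smaller
$c$, because
$\sum_{m<m_0}\P(\Bin(m,\ell)=k)=\ell^{-1}\P(\Bin(m_0,\ell)>k)$.
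\end{proof}

The following bound is used to sum increments over the tree.

\begin{lemma}\label{lem:green}
Let $0<\delta<\beta$ and $0\le b<1$, and fix $x$. For all $n,M\ge0$,
\[
e_j(n,x):=\E_j\sum_{n_v>M}n_v^{\beta-\delta}\omega(x_v)^{-b}
\le C(M+1)^{-\delta}n^\beta.
\]
\end{lemma}

\begin{proof}
We first bound $\bar e_j(n)=\int e_j(n,y)\,dy$. Let $V_c'$ be the volume of the
projection of a child's cell on the specified coordinates, and let $\sum'$ run
over all children of the root. Then $\E_j\sum'V_c'V_c^\beta=\lambda_j(\beta)$
and, for $n\ge1$,
\[
\bar e_j(n)=n^{\beta-\delta}\ind{n>M}\int\omega^{-b}
+\E_j{\sum}'V_c'\,\bar e_{j+1}(n_c).
\]
Let $\psi(t)=(1-\epsilon)t$ for $t\le1$, and
$\psi(t)=t^\beta-\epsilon t^{\beta-\delta}$ for $t\ge1$. For small
$\epsilon>0$, this function is increasing and concave. The ratio
$\psi(t)/t^\beta$ is increasing, and for $t\ge1$ it increases by at least
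$ct^{-\delta}$ between $t/2$ and $t$. Put
$\psi_M(t)=(M+1)^{\beta-\delta}\psi(t/(M+1))$. We apply Jensen's inequality, and
then this gain to the children with $V_c\le1/2$:
\[
\E_j{\sum}'V_c'\psi_M(n_c)\le\E_j{\sum}'V_c'\psi_M(nV_c)
\le\lambda_j(\beta)\psi_M(n)-cn^{\beta-\delta}\ind{n>M}.
\]
By induction on $n$,
$\bar e_j(n)\le C\kappa_j\psi_M(n)\le C(M+1)^{-\delta}n^\beta$.

Now consider the fixed query $x$. By Lemma \ref{lem:thin}(i), the nodes of depth
at least $q$ contribute at most
$C\sum_{k=1}^n\bar e_j(k)/k\le C(M+1)^{-\delta}n^\beta$. At smaller depths, each
coordinate of $x_v$ is either unchanged or has a bounded density, independently
of the others. These nodes contribute at most $Cn^{\beta-\delta}\ind{n>M}$.
\end{proof}

The last lemma says that, in an averaged sense, queries near the boundary are
separated sooner. As in \cite{Cu}, we follow the cell of a tagged point.

\begin{lemma}\label{lem:sign}
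For $0<\sigma<1$ and every type $j$,
$\int(\omega(x_1)-\frac16)\,\E_j[\theta(x)^{-\sigma}]\,dx\le0$.
\end{lemma}

\begin{proof}
Let $Q_0\supset Q_1\supset\cdots$ be the successive cells containing the uniform
point $X$, and let $I_k$ be the projection of $Q_k$ on the specified
coordinates. At each cut, the proportion kept has density $2\ell$ and the side
kept is given by a fair coin, all independently. The cell $Q_k$ appears at time
$\tau_k=\sum_{i=1}^kE_i/|Q_{i-1}|$, where the $E_i$ are independent standard
exponential variables. We have
\[
\theta(x)^{-\sigma}=\tau_1^{-\sigma}
-\sum_{k\ge1}(\tau_k^{-\sigma}-\tau_{k+1}^{-\sigma})\ind{x\in I_k}.
\]
Put $B=\omega-\frac16$, so that $\int_0^1B=0$. If $Y$ has a symmetric law on
$(0,1)$, then
\[
\E[B(\ell Y)]=\E[B(1-\ell Y)]=\ell^2\,\E[B(Y)]+\tfrac16(2\ell-1)(1-\ell).
\]
Let $\ell_i$ be the proportion kept in the first coordinate at step $i$, equal
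to $1$ if that coordinate is not cut. Averaging over the coins, the mean of
$B(x_1)$ on $I_k$ is therefore
$\frac16\sum_{i\le k}(\ell_1\cdots\ell_{i-1})^2(2\ell_i-1)(1-\ell_i)$. After
summation by parts in $k$, the integral in the statement becomes
\[
-\frac16\sum_{1\le i\le k}\E\Big[(\ell_1\cdots\ell_{i-1})^2(2\ell_i-1)(1-\ell_i)
(|I_k|-|I_{k+1}|)(\tau_i^{-\sigma}-\tau_{k+1}^{-\sigma})\Big].
\]
The series converges absolutely, being dominated by
$\sum_i\E[|I_i|\tau_1^{-\sigma}]$.

Consider a term in which the first coordinate is cut at step $i$, and fix all
the variables other than $\ell=\ell_i$. Then $|I_k|-|I_{k+1}|$ is a nonnegative
multiple of $\ell$, the time $\tau_i$ is fixed, and $\tau_{k+1}=\tau_i+t/\ell$
for a fixed $t>0$. So the conditional expectation is a nonnegative multiple of
\[
\int_0^1(2\ell-1)\,\ell(1-\ell)\cdot
\ell\big(\tau_i^{-\sigma}-(\tau_i+t/\ell)^{-\sigma}\big)\,d\ell.
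\]
The function $u\mapsto\tau_i^{-\sigma}-(\tau_i+u)^{-\sigma}$ is concave and
vanishes at $0$, so the factor after the dot increases with $\ell$. The factor
before it is antisymmetric about $1/2$ and positive on $(1/2,1)$. The integral
is therefore nonnegative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vBE} B.~von Bahr and C.-G.~Esseen, Inequalities for the $r$th absolute
moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.}
36 (1965).

\bibitem{Be} J.~L.~Bentley, Multidimensional binary search trees used for
associative searching, \emph{Comm. ACM} 18 (1975).

\bibitem{BNS} N.~Broutin, R.~Neininger and H.~Sulzbach, A limit process for
partial match queries in random quadtrees and 2-d trees, \emph{Ann. Appl.
Probab.} 23 (2013), 2560--2603.

\bibitem{CFH} H.-H.~Chern, M.~Fuchs and H.-K.~Hwang, Phase changes in random
point quadtrees, \emph{ACM Trans. Algorithms} 3 (2007).

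\bibitem{CH} H.-H.~Chern and H.-K.~Hwang, Partial match queries in random
quadtrees, \emph{SIAM J. Comput.} 32 (2003).

\bibitem{Cu} N.~Curien, Strong convergence of partial match queries in random
quadtrees, \emph{Combin. Probab. Comput.} 21 (2012); arXiv:1109.5579.

\bibitem{CJ} N.~Curien and A.~Joseph, Partial match queries in two-dimensional
quadtrees: a probabilistic approach, \emph{Adv. in Appl. Probab.} 43 (2011);
arXiv:1009.3113.

\bibitem{DLM1} A.~Duch, G.~Lau and C.~Mart\'inez, On the cost of fixed partial
match queries in $K$-d trees, \emph{Algorithmica} 75 (2016), 684--723.

\bibitem{DLM2} A.~Duch, G.~Lau and C.~Mart\'inez, Fixed partial match queries in
quadtrees, \emph{AofA 2018}, LIPIcs 110, 20:1--20:18.

\bibitem{FB} R.~A.~Finkel and J.~L.~Bentley, Quad trees: a data structure for
retrieval on composite keys, \emph{Acta Inform.} 4 (1974).

\bibitem{FGPR} P.~Flajolet, G.~Gonnet, C.~Puech and J.~M.~Robson, Analytic
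variations on quadtrees, \emph{Algorithmica} 10 (1993).

\bibitem{FP} P.~Flajolet and C.~Puech, Partial match retrieval of
multidimensional data, \emph{J. ACM} 33 (1986).

\bibitem{Ho} P.~Hoscheit, Fluctuations for the number of records on subtrees of
the Continuum Random Tree, arXiv preprint (2012).

\bibitem{IKM} A.~Iksanov, K.~Kolesko and M.~Meiners, Asymptotic fluctuations in
supercritical Crump--Mode--Jagers processes, \emph{Ann. Probab.} 52 (2024).

\bibitem{JN} S.~Janson and R.~Neininger, The size of random fragmentation trees,
\emph{Probab. Theory Related Fields} 142 (2008).

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces},
Springer, 1991.

\bibitem{Ne} R.~Neininger, Refined Quicksort asymptotics, \emph{Random
Structures Algorithms} 46 (2015).

\end{thebibliography}

\end{document}
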